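\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[A short approach to associated numerical sets]{A short approach to the numerical sets associated to a numerical semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anti-atom problem asks for the number of numerical sets whose atom monoid is a given numerical semigroup $S$. Chen, Kaplan, Lawson, O'Neill, and Singhal characterized these sets by means of the void poset and counted them when $S$ has type at most $3$. We give short, self-contained proofs of both results. The main step is a reflection argument showing that such a set is determined once it contains all but one of the generators of the canonical ideal. In type $3$ this leaves four explicit candidates, and the count follows by testing one of them.
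\end{abstract}
\maketitle

\section{Introduction}

\subsection{Atom monoids and the anti-atom problem}
Let $\N_0$ be the set of nonnegative integers. A set $T\subseteq\N_0$ is a \emph{numerical set} if $0\in T$ and $\N_0\setminus T$ is finite. Its \emph{Frobenius number} $F(T)$ is the largest integer outside $T$. A \emph{numerical semigroup} is a numerical set $S$ with $S+S\subseteq S$. A positive integer $P\notin S$ is a \emph{pseudo-Frobenius number} of $S$ if $P+s\in S$ for every nonzero $s\in S$. These numbers form the set $PF(S)$, whose cardinality is the \emph{type} of $S$.

Following Antokoletz and Miller \cite{AM}, we call
\[
A(T)=\{z\in\N_0\mid z+T\subseteq T\}
\]
the \emph{atom monoid} of $T$. It is a numerical semigroup. It is contained in $T$ and contains every integer above $F(T)$, so its Frobenius number is $F(T)$. When $A(T)=S$ we say that $T$ is \emph{associated to} $S$. The following problem is due to Marzuola and Miller \cite{MM}.

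\begin{problem}
Given a numerical semigroup $S$, find the number $P(S)$ of numerical sets associated to it.
\end{problem}

By work of Keith and Nath \cite{KN}, $P(S)$ also counts the integer partitions whose set of hook lengths is $\N_0\setminus S$.

\subsection{Earlier work on $P(S)$}
Antokoletz and Miller showed that a numerical set $T$ and its \emph{dual} $T^*=\{x\in\Z\mid F(T)-x\notin T\}$ have the same atom monoid \cite{AM}. Marzuola and Miller showed that every set associated to $S$ lies between $S$ and $S^*$, and that $P(S)=1$ exactly when $S$ is symmetric, that is, of type $1$ \cite{MM}. Constantin, Houston-Edwards, and Kaplan \cite{CHK} identified $S^*\setminus S$ with the \emph{void}
\[
M(S)=\{x\in\Z\mid x\notin S,\ F(S)-x\notin S\}.
\]

Chen, Kaplan, Lawson, O'Neill, and Singhal placed a partial order on $M(S)$ and characterized the associated sets in terms of order ideals and Frobenius triangles \cite[Theorem 3.9]{CKLOS}. They proved that $P(S)=2$ in type $2$ \cite[Theorem 2.5]{CKLOS} and determined $P(S)$ in type $3$ \cite[Theorem 6.5]{CKLOS}. The type $3$ theorem is the deepest of these. Its proof combines the characterization with a count of self-dual order ideals by means of the pseudo-Frobenius graph, a section of lemmas on Frobenius triangles, and a case analysis in four further lemmas. This framework was later applied to the sizes of the corresponding partitions \cite{KKMRS}. We know of no other proof of the type $3$ theorem.

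There is a parallel question for rings, about fractional ideals $J$ of a one-dimensional ring $R$ with $(J:J)=R$. Brennan and Vasconcelos call these \emph{closed ideals} \cite{BV}. Such ideals are characterized by the property that the product of $J$ with its canonical dual is the canonical ideal; see \cite[Proposition 6.1]{GKL} and the proof of \cite[Proposition 3.4]{Mar}. Marseglia classified them for orders of type $2$ \cite[Theorem 6.2]{Mar}.

\subsection{The canonical ideal and the results of this paper}
We reprove the three theorems of \cite{CKLOS} just mentioned, in full. We start from the additive form of the ring-theoretic criterion: $T$ is associated to $S$ precisely when $T+T^*=S^*$. This criterion and the description of the generators of $S^*$ (Lemmas \ref{sumset} and \ref{generators}) are standard parts of canonical duality, which for numerical semigroups goes back to J\"ager \cite{Jager}. We include their proofs, so that no cited result is needed.

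The new step is Lemma \ref{rigid}, which holds in every type. It says that an associated set missing exactly one generator of $S^*$ is generated by the others. The type $2$ theorem is a special case (Theorem \ref{type2}). In Section \ref{sec:char} we obtain the characterization (Theorem \ref{char}) by reading off the ways to write a generator of $S^*$ as an element of $T+T^*$.

In Section \ref{sec:type3} we treat type $3$ (Theorem \ref{type3}). If $PF(S)=\{P<Q<F\}$, then Lemma \ref{rigid} shows that every associated set is one of
\[
S,\qquad S^*,\qquad U=S\cup(F-Q+S),\qquad U^*.
\]
It remains only to decide whether $U$ is associated to $S$ and whether $U=U^*$. The sets $U$ and $U^*$ already appear in one case of the original proof \cite[Lemma 6.4]{CKLOS}, and here they account for all cases at once. Our argument for type $3$ is independent of Section \ref{sec:char}. It uses neither the void poset, nor Frobenius triangles, nor the pseudo-Frobenius graph.

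\section{The canonical ideal}\label{sec:canonical}

Fix a numerical semigroup $S$ and write $F=F(S)$. We assume $S\neq\N_0$, since the only set associated to $\N_0$ is $\N_0$ itself. From now on, \emph{associated} means associated to $S$. For any $X\subseteq\Z$ put
\[
X^*=\{x\in\Z\mid F-x\notin X\}.
\]
This operation reverses inclusions and satisfies $X^{**}=X$. It preserves the class of numerical sets with Frobenius number $F$, since these are the sets that contain $0$ and all integers above $F$, and omit $F$ and all negative integers.

The \emph{canonical ideal} of $S$ is $K=S^*$. Since $S$ is closed under addition and $F\notin S$, we have $S\subseteq K$ and $K+S\subseteq K$. By definition $K\setminus S=M(S)$. Every set between $S$ and $K$ is a numerical set with Frobenius number $F$.

\begin{lemma}\label{sumset}
If $T$ is a numerical set with Frobenius number $F$, then
\[
A(T)^*=T+T^*.
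\]
In particular, $T$ is associated if and only if $T+T^*=K$.
\end{lemma}
\begin{proof}
An integer $z$ lies outside $A(T)$ if and only if $z+x\notin T$ for some $x\in T$. (For $z<0$, take $x=0$.) The condition $z+x\notin T$ says that $F-z-x\in T^*$. Hence $z\notin A(T)$ if and only if $F-z\in T+T^*$.
\end{proof}

The criterion is symmetric in $T$ and $T^*$. So if $T$ is associated, then so is $T^*$, and both sets lie between $S$ and $K$ and are closed under adding elements of $S$. Since $A(S)=S$, the sets $S$ and $K$ are always associated.

We call the elements of
\[
G=\{F-P\mid P\in PF(S)\}
\]
the \emph{generators} of $K$. Note that $0\in G$.

\begin{lemma}\label{generators}
We have $K=G+S$. Moreover, if $k\in K$, $s\in S$, and $k+s\in G$, then $s=0$.
\end{lemma}
\begin{proof}
Clearly $G\subseteq K$, so $G+S\subseteq K$. Given $z\in K$, we have $F-z\notin S$. Let $P$ be the largest element of $F-z+S$ outside $S$. Then $P+s\in S$ for all nonzero $s\in S$. Also $P>0$, since for $P<0$ the choice $s=F-P$ would give $F\in S$. Thus $P\in PF(S)$ and $z\in F-P+S$.

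If $k+s=F-P$ with $P\in PF(S)$ and $s\neq0$, then $F-k=P+s\in S$, so $k\notin K$.
\end{proof}

The next lemma is the heart of the paper. Its proof applies the reflection $z\mapsto F+x-z$, for a suitable $x$, to a supposed extra element of $T$.

\begin{lemma}\label{rigid}
Let $b\in G\setminus\{0\}$ and $U=(G\setminus\{b\})+S$. If $T$ is associated and $U\subseteq T$, then $T=U$ or $T=K$.
\end{lemma}
\begin{proof}
We have $K=U\cup(b+S)$. If $b\in T$ then $T=K$, so assume $b\notin T$. By Lemma \ref{sumset}, $b=x+y$ with $x\in T$ and $y\in T^*$. Then $x<b$, so $x\in U$.

Suppose that $z\in T\setminus U$, and put $w=F+x-z$. Since $z\in b+S$, we have
\[
F-w=z-x\in y+S\subseteq T^*,
\]
so $w\notin T$. Since $z\notin U$ and $x+S\subseteq U$, we have $F-w=z-x\notin S$, so $w\in K$. Thus $w\in K\setminus U\subseteq b+S$. But now
\[
F-z=w-x\in y+S\subseteq T^*,
\]
so $z\notin T$, a contradiction. Hence $T=U$.
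\end{proof}

\begin{theorem}[{\cite[Theorem 2.5]{CKLOS}}]\label{type2}
If $S$ has type $2$, then $P(S)=2$.
\end{theorem}
\begin{proof}
Here $G=\{0,b\}$, so $U=S$ in Lemma \ref{rigid}, and the associated sets are $S$ and $K$. They differ because $b\notin S$ by Lemma \ref{generators}.
\end{proof}

\section{Characterizing the associated sets}\label{sec:char}

Every associated set has the form $S\cup I$ with $I\subseteq M(S)$. To say which $I$ occur, we use the terminology of \cite{CKLOS}.

\begin{defn}
The \emph{void poset} is $M(S)$ with the order in which $x\preccurlyeq y$ means $y-x\in S$. An \emph{order ideal} is an upward closed subset of this poset. A \emph{Frobenius triangle} is a triple $(P,x,y)$ with $P\in PF(S)$, $x,y\in M(S)$, and $P+x+y=F$. A set $I\subseteq M(S)$ \emph{satisfies} this triangle when $P,x\in I$ and $F-y\notin I$.
\end{defn}

\begin{theorem}[{\cite[Theorem 3.9]{CKLOS}}]\label{char}
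For $I\subseteq M(S)$, the set $T=S\cup I$ is associated to $S$ if and only if $I$ is an order ideal and every $P\in I\cap PF(S)$ has at least one of the following properties:
\begin{enumerate}
\item[(a)] $2P\notin S$;
\item[(b)] $F-P\in I$;
\item[(c)] $I$ satisfies some Frobenius triangle $(P,x,y)$.
\end{enumerate}
If $T$ is associated, then every such $P$ in fact has property \textup{(b)} or \textup{(c)}.
\end{theorem}
\begin{proof}
Since $I+S\subseteq K=S\cup M(S)$, the set $I$ is an order ideal exactly when $T+S\subseteq T$, that is, when $S\subseteq A(T)$. We may therefore assume that this holds.

Let $P\in I\cap PF(S)$. By Lemma \ref{sumset}, $P\notin A(T)$ if and only if $F-P=x+y$ for some $x\in T$ and $y\in T^*$. In such a sum $x\neq0$, because $P\in T$. Both summands lie in $K$, so by Lemma \ref{generators} neither is a nonzero element of $S$. Thus $x$ ranges over $I$, and $y$ ranges over $0$ and the set
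\[
T^*\setminus S=\{y\in M(S)\mid F-y\notin I\}.
\]
A sum with $y=0$ is property (b), and a sum with $y\neq0$ is property (c). Therefore
\begin{equation}\label{key}
P\notin A(T)\quad\Longleftrightarrow\quad\text{$P$ has property (b) or (c).}
\end{equation}
This proves necessity and the last assertion.

For sufficiency we use the same extremal choice as \cite{CKLOS}. If $A(T)\neq S$, let $P=\max(A(T)\setminus S)$. Then $P+s\in S$ for every nonzero $s\in A(T)$, so $P\in I\cap PF(S)$ and $2P\in S$. By \eqref{key}, $P$ has none of the three properties.
\end{proof}

\section{Semigroups of type 3}\label{sec:type3}

In this section $PF(S)=\{P,Q,F\}$ with $P<Q<F$. Put
\[
a=F-Q,\qquad b=F-P,\qquad U=\{0,a\}+S,
\]
so that $G=\{0,a,b\}$ with $0<a<b$. Lemma \ref{generators} gives $a\notin S$ and $b\notin U$. Hence $U$ lies strictly between $S$ and $K$, and so does $U^*$.

\begin{lemma}\label{four}
Every associated set is one of $S$, $K$, $U$, $U^*$.
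\end{lemma}
\begin{proof}
Let $T$ be associated, and write $a=x+y$ with $x\in T$ and $y\in T^*$. Every element of $K$ smaller than $a$ lies in $S$, and $a\notin S$, so $x=a$ or $y=a$. Thus one of the associated sets $T$, $T^*$ contains $U$. By Lemma \ref{rigid} that set is $U$ or $K$.
\end{proof}

\begin{lemma}\label{when}
The set $U$ is associated if and only if $P-a\notin S$ or $P+a\notin S$.
\end{lemma}
\begin{proof}
Since $S\subseteq A(U)$, the set $U+U^*=A(U)^*$ is contained in $K$. It contains $U$ and is closed under adding elements of $S$. So it equals $K$ if and only if it contains $b$, that is, if and only if $P\notin A(U)$. As $U=\{0,a\}+S$, this says that $P\notin U$ or $P+a\notin U$. Since $P\notin S$, these two conditions amount to $P-a\notin S$ and $P+a\notin S$, respectively.
\end{proof}

\begin{lemma}\label{equal}
Suppose that $U$ is associated. Then $U=U^*$ if and only if $b=2a$.
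\end{lemma}
\begin{proof}
If $U=U^*$, then $K=U+U=\{0,a,2a\}+S$. Since $b\notin U$, we get $b\in 2a+S$, and $b=2a$ by Lemma \ref{generators}. If $b=2a$, then $Q-a=P$. Neither $Q$ nor $Q-a$ is then in $S$, so $Q\notin U$, that is, $a\in U^*$. Hence $U\subseteq U^*\neq K$, and Lemma \ref{rigid} gives $U^*=U$.
\end{proof}

These three lemmas give the count.

\begin{theorem}[{\cite[Theorem 6.5]{CKLOS}}]\label{type3}
If $PF(S)=\{P,Q,F\}$ with $P<Q<F$, then
\[
P(S)=
\begin{cases}
4 & \text{if } P+Q-F\notin S,\\
2 & \text{if } P+Q-F\in S \text{ and } Q-P\notin M(S),\\
3 & \text{if } P+Q-F\in S,\ Q-P\in M(S), \text{ and } F+P=2Q,\\
4 & \text{if } P+Q-F\in S,\ Q-P\in M(S), \text{ and } F+P\neq 2Q.
\end{cases}
\]
\end{theorem}
\begin{proof}
The sets $S$ and $K$ are associated, and $U^*$ is associated exactly when $U$ is. By Lemma \ref{four}, $P(S)=2$ if $U$ is not associated. Otherwise $P(S)$ is $3$ or $4$, according as $U=U^*$ or not.

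We have $P-a=P+Q-F$ and $P+a=F-(Q-P)$. Also $Q-P\notin S$, because $P\in PF(S)$ and $Q\notin S$. So $P+a\notin S$ is equivalent to $Q-P\in M(S)$. By Lemma \ref{when}, $U$ is associated in every case but the second.

In the first case $P\notin U$, so $b\in U^*\setminus U$ and $U\neq U^*$. The last two cases follow from Lemma \ref{equal}, since $b=2a$ is the equation $F+P=2Q$.
\end{proof}

\begin{example}
We give one semigroup for each case, in order. An arrow indicates that all larger integers are included.
\begin{enumerate}
\item For $S=\{0,4,7\rightarrow\}$ we have $PF(S)=\{3,5,6\}$, $a=1$, and $P-a=2\notin S$. Besides $S$ and $K$, the associated sets are $U=\{0,1,4,5,7\rightarrow\}$ and $U^*=\{0,3,4,7\rightarrow\}$.
\item For $S=\{0,4,6\rightarrow\}$ we have $PF(S)=\{2,3,5\}$ and $a=2$. Both $P-a=0$ and $P+a=4$ lie in $S$, so only $S$ and $K$ are associated.
\item For $S=\{0,4\rightarrow\}$ we have $PF(S)=\{1,2,3\}$, $a=1$, and $b=2$. The third associated set is $U=U^*=\{0,1,4\rightarrow\}$.
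\item The semigroup generated by $25,29,32,45$, taken from \cite{CKLOS}, has $PF(S)=\{71,142,155\}$, so $a=13$ and $b=84\neq2a$. Here $P-a=58\in S$ and $P+a=84\notin S$, so $P(S)=4$.
\end{enumerate}
\end{example}

\end{document}
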